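\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\newtheorem{rem}[df]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[df]{Theorem}
\newtheorem{pp}[df]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Vbb}{\mathbb V}
\newcommand{\Wbb}{\mathbb W}
\newcommand{\Xbb}{\mathbb X}
\newcommand{\Ybb}{\mathbb Y}
\newcommand{\Mbb}{\mathbb M}
\newcommand{\Lbb}{\mathbb L}
\newcommand{\Kbb}{\mathbb K}
\newcommand{\Sbb}{\mathbb S}
\newcommand{\Tbb}{\mathbb T}
\newcommand{\Ebb}{\mathbb E}
\newcommand{\Cbb}{\mathbb C}
\newcommand{\Nbb}{\mathbb N}
\newcommand{\Zbb}{\mathbb Z}
\newcommand{\Pbb}{\mathbb P}
\newcommand{\ST}{\mathscr T}
\newcommand{\SV}{\mathscr V}
\newcommand{\fn}{\mathfrak N}
\newcommand{\fb}{\mathfrak B}
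\newcommand{\MU}{\mathcal U}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\bk}[1]{\langle #1\rangle}

\title{An Elementary Proof that Smooth and Nodal\\ Conformal Block Functors Differ}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{section}{-1}
\maketitle

\begin{abstract}
H.~Zhang proved that if an $\Nbb$-graded, $C_2$-cofinite vertex operator algebra has a module $\Mbb$ that is not generated by its lowest weight subspace $\Omega(\Mbb)$, then two-pointed conformal blocks on a smooth and on a nodal rational curve do not always have the same dimension. We give a short proof by linear algebra: nodal conformal blocks do not distinguish $\Mbb$ from the submodule generated by $\Omega(\Mbb)$, whereas smooth conformal blocks do. The proof does not need $C_2$-cofiniteness. When $C_2$-cofiniteness holds, we also find a simple module and an indecomposable projective module for which the smooth space is zero and the nodal space is not.
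\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Vbb$ be an $\Nbb$-graded vertex operator algebra (VOA), and let $\Mod(\Vbb)$ be its category of grading-restricted generalized modules. For a rational, $C_2$-cofinite VOA of CFT type, the dimension of a space of conformal blocks is unchanged when the curve acquires a node. This is a theorem of Damiolini-Gibney-Tarasca \cite{DGT24}, which extends \cite{TUY89,NT05}. Without rationality, Damiolini-Gibney-Krashen showed that the smoothing of nodes is governed by a \textbf{strong identity} property, and that the triplet algebras lack it \cite{DGK25a}.

Zhang \cite[Thm.~2.1]{Zha25} then proved that the dimension can actually change. Let $\fn$ be the sphere with two marked points, and let $\fb$ be its degeneration into two spheres, each carrying one of the points. Suppose that $\Vbb$ is $C_2$-cofinite and that some $\Mbb\in\Mod(\Vbb)$ \textit{is not generated by its lowest weight subspace} $\Omega(\Mbb)$. (The triplet algebras and the even symplectic fermion VOAs are examples \cite[Cor.~1.14, 1.15]{Zha25}.) Zhang's theorem provides $\Xbb,\Ybb\in\Mod(\Vbb)$ whose spaces of conformal blocks satisfy
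\begin{align}\label{intro}
\dim\ST^*_\fn(\Xbb\otimes\Ybb)\ne\dim\ST^*_\fb(\Xbb\otimes\Ybb).
\end{align}
The proof in \cite{Zha25} first replaces $\Mbb$ by a projective cover. It applies the representability of left exact functors twice, to produce a $\Vbb^{\otimes2}$-module and then a $\Vbb$-module. Using the finite dimensionality of nodal conformal blocks, it shows that these are lowest generated. Finally, if \eqref{intro} never held, a criterion in terms of dimensions of Hom spaces would identify the second module with the projective cover, a contradiction.

Our proof (Thm.~\ref{main}) uses none of these steps. We compare two \textit{modules} on each curve. Let $\Lbb\subsetneq\Mbb$ be the submodule generated by $\Omega(\Mbb)$. A nodal conformal block on $\Mbb'\otimes\Ybb$ vanishes on $\Omega(\Mbb)^\perp\otimes\Ybb$, so $\Lbb'$ and $\Mbb'$ have the same nodal conformal blocks. Their smooth conformal blocks are $\Hom_\Vbb(\Ybb,\Lbb)$ and $\Hom_\Vbb(\Ybb,\Mbb)$, and these have different dimensions when $\Ybb\subset\Mbb$ is generated by a homogeneous vector outside $\Lbb$. Hence \eqref{intro} holds for $\Xbb=\Lbb'$ or for $\Xbb=\Mbb'$. The only preparation needed is to write out the definition of conformal blocks on the two curves, which we do in Sec.~\ref{prelim}.

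We obtain somewhat more than the original statement.
\begin{itemize}
\item Thm.~\ref{main} holds for every $\Nbb$-graded VOA, $C_2$-cofinite or not.
\item It is noted in \cite[Introduction]{Zha25} that $\Ybb$ may be taken indecomposable projective, with $\Xbb$ indecomposable projective or simple. In Thm.~\ref{sharp} we show, for $C_2$-cofinite $\Vbb$, that a simple $\Xbb$ always suffices, and that the left side of \eqref{intro} can be made zero.
\end{itemize}

The principle that a node only sees lowest weight data is not new. It underlies the factorization results of \cite{NT05,DGT24,DGK25b}, and Zhang uses it in \cite[Cor.~1.24]{Zha25} to show that the representing $\Vbb^{\otimes 2}$-module is lowest generated. The descriptions of conformal blocks in Sec.~\ref{prelim} are also known. Our contribution is the direct comparison of $\Lbb$ with $\Mbb$, together with the construction in Thm.~\ref{sharp}. In related later work, Gao-Liu \cite{GL26} characterize smoothing and local freeness, for VOAs of CFT type, by a Morita-type equivalence with the Zhu algebra. Their approach goes through the representation theory of almost-canonically seminormed rings and is not used here.

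\section{Preliminaries}\label{prelim}

\subsection{Notation}

\begin{itemize}
\item $\Nbb=\{0,1,2,\dots\}$, and $\zeta$ is the standard coordinate of $\Cbb$.
\item $\Vbb=\bigoplus_{n\in\Nbb}\Vbb(n)$ is a VOA with conformal vector $\mathbf c$, and $\Vbb^{\leq n}=\bigoplus_{m\leq n}\Vbb(m)$. We assume $C_2$-cofiniteness only in Sec.~\ref{cofinite}.
\item An object of $\Mod(\Vbb)$ is a weak module $\Wbb=\bigoplus_{\lambda\in\Cbb}\Wbb_{[\lambda]}$ whose generalized $L(0)$-eigenspaces $\Wbb_{[\lambda]}$ are finite dimensional and vanish when $\Re(\lambda)$ is sufficiently negative. Submodules and quotients of such modules again lie in $\Mod(\Vbb)$.
\item We index modes by $Y(z^{L(0)}v,z)=\sum_{k\in\Zbb}J_k(v)z^{-k}$. Thus $J_k(v)=Y(v)_{\wt(v)+k-1}$ for homogeneous $v$, and $J_k(v)\Wbb_{[\lambda]}\subset\Wbb_{[\lambda-k]}$.
\item Put $\MU(\gamma_z)=e^{zL(1)}(-z^{-2})^{L(0)}$ and $\theta=\MU(\gamma_1)$, acting on $\Vbb$. Since $L(1)$ lowers weights by one, we have
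\begin{align}\label{theta}
\theta^2=1,\qquad \MU(\gamma_z)z^{L(0)}=z^{-L(0)}\theta.
\end{align}
\item The contragredient $\Wbb'=\bigoplus_\lambda(\Wbb_{[\lambda]})^*\in\Mod(\Vbb)$ is defined \cite{FHL93} by
$\bk{Y(v,z)w',w}=\bk{w',Y(\MU(\gamma_z)v,z^{-1})w}$. By \eqref{theta}, this reads
\begin{align}\label{adjoint}
\bk{J_k(v)w',w}=\bk{w',J_{-k}(\theta v)w}.
\end{align}
\end{itemize}

\subsection{Lowest weight subspaces}

\begin{df}
For $\Wbb\in\Mod(\Vbb)$, set
\begin{align*}
\Omega(\Wbb)&=\{w\in\Wbb: J_k(v)w=0\text{ for all }v\in\Vbb,\ k>0\},\\
\Wbb^+&=\mathrm{Span}\{J_{-k}(v)w: v\in\Vbb,\ w\in\Wbb,\ k>0\}.
\end{align*}
Following \cite{Zha25}, we call $\Omega(\Wbb)$ the \textbf{lowest weight subspace}, and we call $\Wbb$ \textbf{lowest generated} when $\Omega(\Wbb)$ generates it.
\end{df}

By \eqref{adjoint}, $\Omega(\Wbb)$ is the annihilator in $\Wbb$ of the graded subspace $(\Wbb')^+$. Taking annihilators again in each finite dimensional weight space gives
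\begin{align}\label{perp}
\Omega(\Wbb)^\perp=(\Wbb')^+\quad\text{in }\Wbb'.
\end{align}

\subsection{Smooth conformal blocks}

We recall the definition from \cite{FB04} and \cite[Sec.~2, 3]{Gui24}; it is the one used in \cite{Zha25}. On a smooth or nodal curve $C$ one has the dualizing sheaf $\omega_C$ and the sheaf of VOAs $\SV_C=\varinjlim_n\SV_C^{\leq n}$. A coordinate on an open subset of the smooth locus trivializes $\SV_C^{\leq n}$ there, with fiber $\Vbb^{\leq n}$. On $\Cbb^\times\subset\Pbb^1$, the transition from the $\zeta$-trivialization to the $1/\zeta$-trivialization is $\MU(\gamma_\zeta)$.

Suppose that $C$ has two marked points with local coordinates, carrying $\Xbb,\Ybb\in\Mod(\Vbb)$. Let $\sigma$ be a global section of $\SV_C\otimes\omega_C$, allowed to have poles at these points. If $\sigma$ reads $u(t)\,dt$ in the coordinate $t$ at a marked point, it acts on the module at that point by $\Res_{t=0}Y(u(t),t)\,dt$. It acts on $\Xbb\otimes\Ybb$ by the sum of the two actions. A \textbf{conformal block} is a linear functional on $\Xbb\otimes\Ybb$ that vanishes on the image of every such $\sigma$.

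Let $\fn=(\Pbb^1|\infty,0;1/\zeta,\zeta)$, with $\Xbb$ at $\infty$ and $\Ybb$ at $0$, and write $\ST^*_\fn(\Xbb\otimes\Ybb)$ for its space of conformal blocks. By \eqref{theta}, each $v\in\Vbb$ gives a section $s(v)$ over $\Cbb^\times$ with the two expressions
\begin{align}\label{section}
\zeta^{L(0)}v\,\frac{d\zeta}{\zeta}\quad\text{in the coordinate }\zeta,\qquad
-\eta^{L(0)}\theta v\,\frac{d\eta}{\eta}\quad\text{in the coordinate }\eta=1/\zeta.
\end{align}
Therefore, for $k\in\Zbb$,
\begin{align}\label{residue}
\zeta^ks(v)\text{ acts as }J_k(v)\text{ at }0,\text{ and as }-J_{-k}(\theta v)\text{ at }\infty.
\end{align}

The next statement is standard; see \cite[Prop.~5.9.1]{NT05}.

\begin{pp}\label{smooth}
For $\Wbb,\Ybb\in\Mod(\Vbb)$ we have $\ST^*_\fn(\Wbb'\otimes\Ybb)\simeq\Hom_\Vbb(\Ybb,\Wbb)$.
\end{pp}

\begin{proof}
The sections with poles at $0,\infty$ are spanned by the $\zeta^ks(v)$. So $\psi$ is a conformal block if and only if
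\begin{align*}
\psi(J_{-k}(\theta v)x\otimes y)=\psi(x\otimes J_k(v)y)\qquad(v\in\Vbb,\ k\in\Zbb,\ x\in\Wbb',\ y\in\Ybb).
\end{align*}
The case $v=\mathbf c=\theta\mathbf c$, $k=0$ shows that $\psi$ vanishes on $\Wbb'_{[\lambda]}\otimes\Ybb_{[\mu]}$ for $\lambda\neq\mu$. Hence $\psi(x\otimes y)=\bk{x,f(y)}$ for a unique linear map $f:\Ybb\to\Wbb$. By \eqref{adjoint}, the relations say exactly that $f$ commutes with every $J_k(v)$.
\end{proof}

\subsection{Nodal conformal blocks}

Take two copies $\Pbb^1_+,\Pbb^1_-$ of $\Pbb^1$ and glue $0\in\Pbb^1_+$ to $\infty\in\Pbb^1_-$ to form a nodal curve $\mathcal B$. Let $\fb$ be this curve with the marked points $\infty\in\Pbb^1_+$ and $0\in\Pbb^1_-$, which have coordinates $1/\zeta$ and $\zeta$ and carry $\Xbb$ and $\Ybb$ respectively.

The two branches at the node have coordinates $\zeta$ (on $\Pbb^1_+$) and $\eta=1/\zeta$ (on $\Pbb^1_-$). By definition \cite[Sec.~2]{Gui24}, $\SV_{\mathcal B}^{\leq n}$ and $\omega_{\mathcal B}$ are free near the node, and in these coordinates their respective bases are
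\begin{align}\label{node}
\big(\zeta^{L(0)}v,\ \eta^{L(0)}\theta v\big)\quad(v\text{ in a basis of }\Vbb^{\leq n})
\qquad\text{and}\qquad
\Big(\frac{d\zeta}{\zeta},\ -\frac{d\eta}{\eta}\Big).
\end{align}
The following relations appear in \cite[Prop.~1.19]{Zha25}; see also \cite[Prop.~3.3.1]{DGT24}. We derive them from the definition.

\begin{pp}\label{nodal}
A linear functional $\psi$ on $\Xbb\otimes\Ybb$ lies in $\ST^*_\fb(\Xbb\otimes\Ybb)$ if and only if
\begin{subequations}\label{relations}
\begin{gather}
\psi(J_0(\theta v)x\otimes y)=\psi(x\otimes J_0(v)y)\qquad(v\in\Vbb,\ x\in\Xbb,\ y\in\Ybb),\label{zero}\\
\psi(\Xbb^+\otimes\Ybb)=\psi(\Xbb\otimes\Ybb^+)=0.\label{raise}
\end{gather}
\end{subequations}
\end{pp}

\begin{proof}
Comparing \eqref{node} with \eqref{section}, we see that the pairs $(s(v),s(v))$, for $v$ in a basis of $\Vbb^{\leq n}$, form a frame of $\SV_{\mathcal B}^{\leq n}\otimes\omega_{\mathcal B}$ on the whole complement of the marked points, including the node. The sections with poles at the marked points are those whose coefficients in this frame are pairs $(f_+,f_-)\in\Cbb[\zeta]\times\Cbb[\zeta^{-1}]$ with $f_+(0)=f_-(\infty)$. So they are spanned by
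\begin{align*}
(s(v),s(v)),\qquad(\zeta^ks(v),0),\qquad(0,\zeta^{-k}s(v))\qquad(v\in\Vbb,\ k>0).
\end{align*}
By \eqref{residue}, these act as $1\otimes J_0(v)-J_0(\theta v)\otimes1$, as $-J_{-k}(\theta v)\otimes1$, and as $1\otimes J_{-k}(v)$. Since $\theta$ is bijective, this gives \eqref{relations}.
\end{proof}

\section{Comparison of smooth and nodal conformal blocks}

\subsection{Non-equivalence of the two functors}

\begin{thm}\label{main}
Let $\Vbb$ be an $\Nbb$-graded VOA, and suppose that $\Mbb\in\Mod(\Vbb)$ is not lowest generated. Then there are $\Xbb,\Ybb\in\Mod(\Vbb)$ with
\begin{align}\label{different}
\dim\ST^*_\fn(\Xbb\otimes\Ybb)\ne\dim\ST^*_\fb(\Xbb\otimes\Ybb).
\end{align}
\end{thm}

\begin{proof}
Let $\Lbb\subsetneq\Mbb$ be the submodule generated by $\Omega(\Mbb)$. Choose a homogeneous vector $w\in\Mbb_{[\lambda]}$ outside $\Lbb$, and let $\Ybb\subset\Mbb$ be the submodule it generates.

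The restriction map $r:\Mbb'\to\Lbb'$ is a surjective morphism, so a functional on $\Lbb'\otimes\Ybb$ satisfies \eqref{relations} if and only if its pullback along $r\otimes1$ does. Moreover, \eqref{perp} gives
\begin{align*}
\ker r=\Lbb^\perp\subset\Omega(\Mbb)^\perp=(\Mbb')^+.
\end{align*}
By \eqref{raise}, every nodal conformal block on $\Mbb'\otimes\Ybb$ is therefore a pullback. Hence
\begin{align}\label{same}
\ST^*_\fb(\Lbb'\otimes\Ybb)\simeq\ST^*_\fb(\Mbb'\otimes\Ybb).
\end{align}

On the other hand, $\Hom_\Vbb(\Ybb,\Mbb)$ is finite dimensional, because $f\mapsto f(w)$ embeds it in $\Mbb_{[\lambda]}$. Its subspace $\Hom_\Vbb(\Ybb,\Lbb)$ does not contain the inclusion $\Ybb\hookrightarrow\Mbb$. By Prop.~\ref{smooth},
\begin{align}\label{less}
\dim\ST^*_\fn(\Lbb'\otimes\Ybb)<\dim\ST^*_\fn(\Mbb'\otimes\Ybb).
\end{align}
By \eqref{same} and \eqref{less}, at least one of $\Xbb=\Lbb'$ and $\Xbb=\Mbb'$ satisfies \eqref{different}.
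\end{proof}

\subsection{A refinement in the $C_2$-cofinite case}\label{cofinite}

Thm.~\ref{main} already contains \cite[Thm.~2.1]{Zha25}. In this section we show that the modules can be chosen of a special form, and we recall the applications.

Assume that $\Vbb$ is $C_2$-cofinite. We use two standard facts \cite[Thm.~3.23, 3.24, Prop.~4.1, 4.3]{Hua09} (see also \cite{MNT10}). First, every object of $\Mod(\Vbb)$ has finite length. Second, every simple module $\Sbb$ has a projective cover $P_\Sbb\twoheadrightarrow\Sbb$. The module $P_\Sbb$ is indecomposable, and $\Hom_\Vbb(P_\Sbb,\Tbb)=0$ for all simple $\Tbb\not\simeq\Sbb$.

\begin{thm}\label{sharp}
Let $\Vbb$ be $C_2$-cofinite, and suppose that some object of $\Mod(\Vbb)$ is not lowest generated. Then there are a simple module $\Xbb$ and an indecomposable projective module $\Ybb$ with
\begin{align*}
\ST^*_\fn(\Xbb\otimes\Ybb)=0,\qquad\ST^*_\fb(\Xbb\otimes\Ybb)\neq0.
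\end{align*}
\end{thm}

\begin{proof}
Among the modules that are not lowest generated, choose $\Mbb$ of minimal length, and let $\Lbb\subsetneq\Mbb$ be generated by $\Omega(\Mbb)$. Every proper submodule of $\Mbb$ is lowest generated, and so lies in $\Lbb$. Thus $\Sbb=\Mbb/\Lbb$ is simple. Lift $P_\Sbb\twoheadrightarrow\Sbb$ to a morphism $\rho:P_\Sbb\to\Mbb$. Its image is not contained in $\Lbb$, so $\rho$ is surjective.

Choose $\alpha$ with $\Mbb_{[\alpha]}\ne0$ and $\Mbb_{[\alpha-k]}=0$ for all integers $k>0$. Then $\Mbb_{[\alpha]}\subset\Omega(\Mbb)\subset\Lbb$, so $\Sbb_{[\alpha]}=0$. Let $\Kbb$ be the submodule generated by $\Mbb_{[\alpha]}$, and let $\pi:\Kbb\twoheadrightarrow\Tbb$ be a simple quotient. Since $\Mbb_{[\alpha]}$ generates $\Kbb$, we have $\Tbb_{[\alpha]}=\pi(\Mbb_{[\alpha]})\neq0$. Hence $\Tbb\not\simeq\Sbb$. Put $\Xbb=\Tbb'$ and $\Ybb=P_\Sbb$. Then $\Xbb$ is simple, and $\ST^*_\fn(\Xbb\otimes\Ybb)=0$ by Prop.~\ref{smooth}.

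Let $\mathrm{pr}_\alpha$ be the projection onto weight $\alpha$, and consider the nonzero linear map
\begin{align*}
f:\ \Ybb\xrightarrow{\ \rho\ }\Mbb\xrightarrow{\ \mathrm{pr}_\alpha\ }\Mbb_{[\alpha]}\xrightarrow{\ \pi\ }\Tbb.
\end{align*}
It commutes with every $J_0(v)$. By the choice of $\alpha$, it kills $\Ybb^+$ and has image in $\Omega(\Tbb)$. So by \eqref{adjoint}, the nonzero functional $x\otimes y\mapsto\bk{x,f(y)}$ on $\Xbb\otimes\Ybb$ satisfies \eqref{relations}.
\end{proof}

\begin{rem}
Under the hypotheses of Thm.~\ref{sharp}, Zhang draws two consequences from \eqref{different}. The deductions do not depend on how \eqref{different} is proved, and we only recall them.
\begin{enumerate}
\item[(a)] By propagation, inserting $\Vbb$ at an additional smooth point does not change the space of conformal blocks (\cite[Thm.~6.2]{DGT21}; see \cite[Rem.~2.3]{Zha25} for the present curves). For $N\geq4$, add $N-2$ such points to $\fn$ and to $\fb$, with at least one on each component. This gives two stable curves whose spaces of conformal blocks for $\Xbb,\Ybb,\Vbb,\dots,\Vbb$ have different dimensions. So these spaces, and likewise the spaces of coinvariants, cannot be the fibers of a vector bundle on the connected space $\overline{\mathcal M}_{0,N}$.
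\item[(b)] The mode transition algebra $\mathfrak A$ and the end $\Ebb=\int_{\Wbb\in\Mod(\Vbb)}\Wbb\otimes\Wbb'$ satisfy
\begin{align*}
\Hom_{\Vbb^{\otimes2}}(\mathfrak A,\Xbb'\otimes\Ybb')\simeq\ST^*_\fb(\Xbb\otimes\Ybb),\qquad
\Hom_{\Vbb^{\otimes2}}(\Ebb,\Xbb'\otimes\Ybb')\simeq\ST^*_\fn(\Xbb\otimes\Ybb).
\end{align*}
These isomorphisms come from \cite[Prop.~3.3]{DGK25b} and \cite[Cor.~2.9]{FSS20}, as explained in \cite[Sec.~2.2]{Zha25}. So $\mathfrak A\not\simeq\Ebb$ as $\Vbb^{\otimes2}$-modules.
\end{enumerate}
\end{rem}

\end{document}
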